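# Removal of the Gordon–Haus effect for modified NLS solitons by gain saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The timing jitter of a modified nonlinear Schrödinger soliton is studied for amplifiers with fixed and with saturated gain. At fixed gain, the cubic term in the jitter variance always exceeds that of an NLS soliton of the same energy and duration. If the amplifiers hold the energy constant, this term vanishes exactly at one value of the energy, for every pulse width. The distribution of the arrival time is derived from the full equation, with the radiation under control, up to distances beyond the Gordon–Haus limit.

## 1 Introduction

Amplifier noise limits the length of a soliton link mainly through timing errors. Each amplifier shifts the soliton frequency at random, dispersion converts the shift into a change of velocity, and the variance of the arrival time grows as the cube of the distance $L$ [1]. The usual remedies act on the frequency, by filtering [2,3], or on the dispersion [4,5]. Stabilizing the energy does not help a soliton of the nonlinear Schrödinger (NLS) equation, whose velocity depends on its frequency alone.

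Shorter pulses are described by the modified NLS (MNLS) equation

$$iu_z+\tfrac12u_{tt}+|u|^2u+i\alpha(|u|^2u)_t=0,\qquad \alpha>0. \tag{1}$$

Using adiabatic perturbation theory [6], Doktorov and Kuten [7] calculated the coefficient of $L^3$ for its soliton and found that it decreases as the velocity $v$ approaches $1/\alpha$. In their limit, however, the pulse becomes infinitely long. This leaves open whether the jitter of a pulse of given energy and duration can be reduced, or removed. In mode-locked lasers, self-steepening is in fact known as a source of jitter, since it converts energy noise into timing noise [8].

The rigorous results closest to this problem concern other equations. They include tail bounds for the NLS arrival time [9] and stochastic modulation of KdV solitons [10,11]. In [11] the scattering eigenvalue serves as the velocity variable, as it will here.

In this paper we show that at fixed gain no choice of MNLS parameters improves on an NLS soliton of equal energy and duration. With energy-stabilizing amplifiers, by contrast, the cubic term disappears for solitons of energy $\pi/\alpha$ and arbitrary width. No filter or dispersion compensation is involved. For noise of strength $A$, the distance of accurate timing then grows from $A^{-1/3}$ to at least about $A^{-1/2}$ if the total energy is stabilized, and to about $A^{-1}$ if the soliton energy is stabilized. These statements are proved without the adiabatic approximation.

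## 2 Formulation of the problem

The soliton of (1) has intensity, energy and velocity

$$|u_s|^2=\frac{2\sin\theta/(\alpha w)}{\cosh[2(t-vz)/w]+\cos\theta},\qquad E=\frac{2\theta}{\alpha},\qquad v=\frac1\alpha-\frac{\cot\theta}{w}. \tag{2}$$

Here $w>0$ is the width and $0<\theta<\pi$; in the notation of [7], $\theta=2\gamma$. The rms duration $t_r$ is given by $t_r^2=(\pi^2-\theta^2)w^2/12$. The NLS soliton is the limit $\alpha,\theta\to0$ with $\theta/\alpha\to1/w$.

We launch (2) at $z=0$. As in [7], the fibre loss is taken to be compensated, so that (1) holds between amplifiers. These stand at $z_j=j\ell$, $j=1,\dots,n$, with $0<\ell\le1$ and $L=n\ell\ge1$, and act by

$$u\mapsto G_j(u+s_j).$$

The noises $s_j$ are independent. Each is obtained from circular Gaussian white noise with correlation $A\ell\,\delta(t-t')$ by keeping the frequencies $|\omega|\le B$ and then the time slot $|t-vz_j|\le R$. Its mean energy is $A\ell\tau$, where $\tau=2RB/\pi$. Both $R$ and $B$ will tend to infinity. All estimates are uniform in $\ell$.

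We consider three regimes for the real gain $G_j$.

- **I. Fixed gain:** $G_j=1$. This is the setting of [7].
- **II. Constant total energy:** $G_j$ restores $\int|u|^2dt$ to $E$.
- **III. Constant soliton energy:** $G_j$ restores to $E$ the energy of the soliton alone, defined below.

**Soliton parameters of a noisy pulse.** The substitution $u=(2\alpha)^{-1/2}e^{i(t/\alpha-z/2\alpha^2)}q(z,x)$, $x=t-z/\alpha$, gives

$$2iq_z+q_{xx}+i(|q|^2q)_x=0. \tag{3}$$

The solution map of (3) extends from Schwartz data to a jointly continuous global flow on $L^2(\mathbb R)$ [12]. It conserves the $L^2$ norm $\|q\|$.

Write $\langle f,h\rangle=\operatorname{Re}\int\bar fh\,dx$, and take gradients with respect to this product. The noise $s_j$ becomes $\nu_j$, with

$$\mathbb E\|\nu_j\|^2=2\alpha A\ell\tau,\qquad \mathbb E\langle f,\nu_j\rangle^2=\alpha A\ell\,\|C_jf\|^2. \tag{4}$$

Here $C_j$ is the projection on the slot followed by the projection on the band.

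The spectral problem for (3) is [13]

$$\psi_1'=-i\lambda^2\psi_1+\lambda q\psi_2,\qquad \psi_2'=i\lambda^2\psi_2-\lambda\bar q\psi_1. \tag{5}$$

We take $\lambda$ in the open first quadrant and put $\Lambda=2\lambda^2=\xi+i\eta=\kappa e^{i\theta}$. The Jost solutions satisfy $\varphi^-\sim(1,0)e^{-i\lambda^2x}$ at $-\infty$ and $\varphi^+\sim(0,1)e^{i\lambda^2x}$ at $+\infty$. For $m=e^{i\lambda^2x}\varphi^-$,

$$m_1=1+\lambda\int_{-\infty}^xqm_2\,dy,\qquad m_2=-\lambda\int_{-\infty}^xe^{i\Lambda(x-y)}\bar qm_1\,dy.$$

These Volterra equations can be iterated for every $q\in L^2$, because $\iint_{y<x}|q(x)q(y)|e^{-\eta(x-y)}\,dy\,dx\le\|q\|^2/\eta$. Hence $m$ is real-analytic in $(\lambda,q)$. For small $q$, Young's inequality gives

$$\|m_1-1\|_\infty+\|m_2\|_\infty+\|m_2\|\le C\|q\|. \tag{6}$$

The same holds for $\varphi^+$, with the components exchanged.

An eigenvalue is a zero of the Wronskian $a=\det(\varphi^-,\varphi^+)$. At such a zero $\varphi^-=b\varphi^+$. We use the following classical facts [13,14]: a soliton has one simple zero, the flow conserves $a$, and it multiplies $b$ by $e^{i\Lambda^2z/2}$. The last two pass from Schwartz solutions to $L^2$ by continuity. For a field with eigenvalue $\Lambda$, define

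$$V=-\xi,\qquad X=\eta^{-1}\ln|b|,\qquad N=\|q\|^2-4\theta.$$

Between amplifiers $\Lambda$ and $N$ are constant, and $dX/dz=V$, exactly. A shift of $q$ by $y$ adds $y$ to $X$, while a phase rotation changes only $\arg b$. The arrival time is $T=X+z/\alpha$, as in the spectral description of NLS jitter [15]. The soliton energy is $2\theta/\alpha$, and $N/2\alpha$ is the energy of the radiation.

Let $\Lambda_0$ be the launched eigenvalue. By the *tube* we mean a small $L^2$ neighbourhood of all shifts and phase rotations of the launched soliton. The implicit function theorem makes $\Lambda$, $X$ and $N$ smooth on the tube. By the two symmetries, their first and second derivatives are uniformly bounded there. We shall see that the field leaves the tube with probability tending to zero, so the definitions of $T$ and $G_j$ outside it are immaterial.

**Control of the radiation.** For a nonzero solution $\psi$ of (5), put

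$$d=\lambda|\psi_1|^2+\bar\lambda|\psi_2|^2,\qquad Q=-\frac{2\eta\psi_1\bar\psi_2}{\bar d},\qquad p=\Big(\frac{\bar d}{d}\Big)^2(Q-q),\qquad \chi=\Big(\frac{\bar\psi_2}{d},\frac{\bar\psi_1}{\bar d}\Big).$$

This is the Bäcklund transformation in the form used in [14,16]: $\chi$ solves (5) with potential $p$. Since $d[\chi]=1/d$ and $Q[\chi]=(\bar d/d)^2Q$, applying it twice returns $q$. Thus

$$q=S(\chi)-\Big(\frac{\overline{d[\chi]}}{d[\chi]}\Big)^2p,\qquad S(\chi)=-2\eta\chi_1\bar\chi_2\,\frac{\overline{d[\chi]}}{d[\chi]^2}. \tag{7}$$

Taking $p=0$ and $\chi=(e^{-i\lambda^2x},e^{i\lambda^2x})$ produces the soliton with $b=1$:

$$q_\Lambda=\Phi e^{i\phi},\qquad \Phi^2=\frac{4\eta\sin\theta}{\cosh2\eta x+\cos\theta},\qquad \phi'=-\xi-\tfrac34\Phi^2.$$

This is (2), with $w=1/\eta$ and $v=1/\alpha+V$.

We need two local identities. Set

$$g=\eta\,\frac{\lambda|\psi_1|^2-\bar\lambda|\psi_2|^2}{d},\qquad J=\bar Qq,\qquad \Delta=|p|^2-|q|^2=|Q|^2-2\operatorname{Re}J.$$

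From the definitions, $\operatorname{Im}g=|Q|^2/4$ and $\operatorname{Re}(\kappa\bar d/d)=\xi+|Q|^2/4$. Differentiation with (5) gives

$$\frac{d'}d=g-\frac i2J,\qquad g'=\frac{\kappa\Delta\bar d}{2d},\qquad Q'=-i\xi Q-\bar g(Q-2q)-\frac i2\bar qQ^2.$$

The imaginary part of the first relation is

$$|p|^2-|q|^2=4(\arg d)'. \tag{8}$$

For smooth $q$, let $\mathcal P[q]=\operatorname{Im}(\bar qq')+\frac12|q|^4$ be the momentum density. Using (8) and then the other relations, we find

$$\begin{aligned}\mathcal P[p]-\mathcal P[q]&=\operatorname{Im}\big[(\bar Q-2\bar q)Q'\big]-(\operatorname{Im}J)'-\tfrac12\Delta^2\\&=-\big(\xi+\tfrac14|Q|^2\big)\Delta-(\operatorname{Im}J)'=-2(\ln|d|)''.\end{aligned} \tag{9}$$

Now let $\psi=\varphi^-$ be an eigenfunction. Then $\operatorname{Re}d>0$, and $\arg d$ runs from $\theta/2$ to $-\theta/2$. So (8) yields the known mass relation (see [17])

$$N=\|p\|^2\ge0.$$

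Suppose that $N$ and $|\Lambda-\Lambda_0|$ are small, and use the symmetries to make $b=1$. Then $e^{i\lambda^2x}\chi_1$ at $+\infty$ and $e^{-i\lambda^2x}\chi_2$ at $-\infty$ both tend to $1/\bar\lambda$. Expand $\chi$ in the Jost solutions of $p$. The two limits are the two coefficients multiplied by $a[p]$, which is close to 1. Hence $\chi$ is proportional to $\varphi^-[p]+\varphi^+[p]$.

For $x\ge0$, (6) now gives

$$\chi_2/\chi_1=e^{i\Lambda x}+O\big(|m_2[p]|+\|p\|e^{-\eta x}\big),$$

and the error has $L^2$ norm $O(\|p\|)$. The ratio $\chi_1/\chi_2$ behaves likewise for $x\le0$. Since $S$ is a smooth function of either ratio, (7) gives $\|q-q_\Lambda\|\le C\sqrt N$. This is the Bäcklund approach to $L^2$ stability of [16,18].

The gradient of $N\ge0$ vanishes on solitons, where $N=0$. Restoring $b$, we therefore have

$$\|q-\tilde q\|\le C\big(\sqrt N+|\Lambda-\Lambda_0|\big),\qquad \|\nabla N\|\le C\sqrt N, \tag{10}$$

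where $\tilde q$ is the launched soliton centred at $X$, with a suitable phase. The first inequality does not presuppose that $q$ is in the tube. It keeps the field there as long as $N$ and $|\Lambda-\Lambda_0|$ remain small.

**Response to a perturbation.** Put $P=\int\mathcal P\,dx$ and $K=\int x\mathcal P\,dx$. Take $q=q_\Lambda+\beta f$, with $f$ smooth and compactly supported. By the Volterra equations, $p$ and $p'$ are $O(\beta e^{-\eta|x|/2})$. Hence $N$, $P[p]$ and $K[p]$ are $O(\beta^2)$.

Up to exponentially small terms, $\ln|d|$ equals $\eta x+\ln|\lambda|$ at $-\infty$ and $-\eta x+\ln|\lambda b^2|$ at $+\infty$. Integrating (9) with the weights $1$ and $x$ gives

$$P[q]=P[p]-4\eta,\qquad K[q]=K[p]-4\eta X.$$

Differentiating at $\beta=0$, we obtain at $q=q_\Lambda$

$$\nabla\theta=\tfrac12q,\qquad \nabla\eta=-\tfrac14\nabla P,\qquad \nabla X=-\tfrac w4\nabla K, \tag{11}$$

where

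$$\nabla P=e^{i\phi}\big[(\tfrac12\Phi^2-2\xi)\Phi-2i\Phi'\big],\qquad \nabla K=x\nabla P-iq.$$

## 3 Results

**Diffusion coefficients.** In all explicit coefficients the parameters have their launched values. Write $c=\cot\theta$. Since $V=-\eta c$, (11) gives

$$\nabla V=\tfrac c4\nabla P+\tfrac\eta2(1+c^2)q. \tag{12}$$

The profile satisfies $\Phi'^2+(\Phi^2/4-\xi)^2\Phi^2=\kappa^2\Phi^2-\xi\Phi^4$. From the integral

$$\int\frac{\cos\omega y\,dy}{\cosh y+\cos\theta}=\frac{2\pi\sinh\omega\theta}{\sin\theta\,\sinh\omega\pi}$$

and its derivatives in $\omega$ and $\theta$, we get

$$\int\Phi^2=4\theta,\qquad \int\Phi^4=16\eta(1-\theta c),$$

$$\int x^2\Phi^2=\frac{w^2}3\theta(\pi^2-\theta^2),\qquad \int x^2\Phi^4=\frac{4w}3\big[\pi^2-3\theta^2-\theta(\pi^2-\theta^2)c\big].$$

Consequently

$$\|\nabla P\|^2=16\eta^2\big[\theta(1+c^2)-4c(1-\theta c)\big],\qquad \langle\nabla P,q\rangle=8\eta(1-2\theta c),$$

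$$\|\nabla K\|^2=4\int x^2(\kappa^2\Phi^2-\xi\Phi^4)\,dx-4\theta.$$

Let $\Pi$ be the orthogonal projection onto the complement of $q$. We split the velocity noise into a part that conserves the energy and a part that changes it:

$$D_\perp=\alpha A\|\Pi\nabla V\|^2=\frac{2A}{Ew^2}f_\perp,\qquad f_\perp=\cot^2\theta\,\Big(\frac{\theta^2}{\sin^2\theta}-1\Big), \tag{13}$$

$$D_\parallel=\alpha A\frac{\langle\nabla V,q\rangle^2}{\|q\|^2}=\frac{2A}{Ew^2}f_\parallel,\qquad f_\parallel=(\theta+c-\theta c^2)^2. \tag{14}$$

The direct displacement of the pulse has the coefficient

$$D_T=\alpha A\|\nabla X\|^2=\frac{Aw^2\theta}{6E}\big[\theta(\pi^2-\theta^2)(1+5c^2)-4(\pi^2-3\theta^2)c-3\theta\big]>0. \tag{15}$$

After division by $e^{i\phi}$, the function $\nabla X$ has an odd real part and an even imaginary part. The reverse is true of $q$ and $\nabla V$. Thus $\nabla X$ is orthogonal to both.

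Put $D=D_\perp+D_\parallel$ in regime I and $D=D_\perp$ in regimes II and III, and define

$$\sigma^2=\tfrac13DL(L-\ell)(L-\tfrac\ell2)+D_TL. \tag{16}$$

The coefficient $D$ is zero precisely when the energy is stabilized and $\theta=\pi/2$. Below, $O_P$ denotes a bound in probability.

**Theorem.** *Fix $\alpha$, $w$ and $\theta$. Let $A\to0$, with $L$, $\ell$, $R$ and $B$ depending on $A$ in such a way that*

$$R,B\to\infty,\qquad AL\tau^2\to0,\qquad \sigma/R\to0.$$

*Then the field at $z=L$ differs in $L^2$ by $O_P(\sqrt{AL\tau})$ from the launched soliton centred at $T(L)$, with a suitable phase. Moreover:*

*(a) If $D>0$, then $(T(L)-vL)/\sigma$ converges in distribution to a standard normal variable.*

*(b) The same is true in regime III with $E=\pi/\alpha$. In this case there is no cubic term:*

$$\sigma^2=\frac{\pi^2(\pi^2-4)}{32}\,\frac{Aw^2}{E}\,L. \tag{17}$$

*(c) In regime II with $E=\pi/\alpha$, suppose also that $AL^2\tau/R\to0$. Then*

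$$T(L)-vL=\sigma Z+O_P(AL^2\tau),$$

*where $\sigma$ is given by (17) and $Z$ converges in distribution to a standard normal variable.*

*Proof.* Put $\varepsilon=AL\tau$. For small $A$ we have $AL\le\varepsilon$ and $\varepsilon=o(\sqrt{AL})=o(1)$.

*Step 1: one amplifier.* Let $W$ be the stabilized quantity, that is, $W=\|q\|^2$ in regime II and $W=4\theta(q)$ in regime III. It is conserved between amplifiers. In both regimes $\nabla W=2q$ at a soliton, by (11). For $q$ in the tube and $\nu$ small, the equation $W(G(q+\nu))=W(q)$ therefore has a unique solution near 1, namely

$$G=1-\frac{\langle\nabla W,\nu\rangle}{\langle\nabla W,q\rangle}+O(\|\nu\|^2).$$

By Taylor's formula, amplifier $j$ changes each functional $Y\in\{V,\eta,X,N\}$ by

$$\delta_jY=\langle\Pi_j\nabla Y(q_j),\nu_j\rangle+O(\|\nu_j\|^2). \tag{18}$$

Here $q_j$ is the incoming field and

$$\Pi_jh=h-\frac{\langle h,q_j\rangle}{\langle\nabla W(q_j),q_j\rangle}\nabla W(q_j).$$

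In regime I we take $\Pi_j=1$. In the other regimes $\Pi_j$ is Lipschitz in $q_j$ and equals $\Pi$ at a soliton. Since $q_j$ is independent of $\nu_j$, the linear terms in (18) are martingale increments.

*Step 2: the soliton survives.* Fix a large number $\Gamma$. Stop at the first amplifier after which

$$N>\Gamma\varepsilon,\qquad\text{or}\qquad|\Lambda-\Lambda_0|>\Gamma\sqrt{AL},\qquad\text{or}\qquad\sum_{i\le j}\|\nu_i\|^2>\sqrt\Gamma\,\varepsilon.$$

By (4), the third event has probability at most $2\alpha/\sqrt\Gamma$.

Up to the stop, (10) keeps every incoming field well inside the tube, because $N$ and $\Lambda$ do not change in the fibre. By (4) and (10), the stopped martingales for $N$ and $\Lambda$ have variances at most $C\Gamma\varepsilon AL$ and $CAL$. Doob's inequality shows that they exceed half of their thresholds with probability at most $C/\Gamma$.

Unless the third event occurs, the remainders in (18) add up to at most $C\sqrt\Gamma\,\varepsilon$. For large $\Gamma$ this is less than half of either threshold. Thus, for small $A$, the probability of a stop is at most $C/\sqrt\Gamma$. Uniformly along the line,

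$$N=O_P(\varepsilon),\qquad \Lambda-\Lambda_0=O_P(\sqrt{AL}),\qquad \|q-\tilde q\|=O_P(\sqrt\varepsilon). \tag{19}$$

This proves the first assertion. The same argument bounds all partial sums of $\delta_jX$ by $O_P(\sqrt{AL})$.

*Step 3: the arrival time for $D>0$.* Since $dX/dz=V$ between amplifiers,

$$T(L)-vL=\sum_j\big[\delta_jX+(L-z_j)\,\delta_jV\big]=\sum_j\langle h_j,\nu_j\rangle+O_P(L\varepsilon), \tag{20}$$

where $h_j=\Pi_j\big[\nabla X(q_j)+(L-z_j)\nabla V(q_j)\big]$. We set $h_j=0$ if $q_j$ is outside the tube. Here $\sigma$ is comparable to $\sqrt A\,L^{3/2}$, so $L\varepsilon/\sigma=O(\tau\sqrt{AL})\to0$.

By Step 2, $\max_j|T(z_j)-vz_j|=O_P(\sigma)$. With probability tending to one, the pulse therefore stays within $R/2$ of the centre of the slot. For any fixed $f\in L^2$, its shifts $\tilde f$ in this range satisfy $\|C_j\tilde f-\tilde f\|\to0$ uniformly as $R,B\to\infty$. By (19), $h_j$ differs from its value at the soliton $\tilde q$ by $O_P(L\sqrt\varepsilon)$.

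Using (4), (13)–(15) and the orthogonality of $\nabla X$ to $q$ and $\nabla V$, we find that the sum of the conditional variances is

$$s^2=\alpha A\ell\sum_j\|C_jh_j\|^2=D_TL+D\ell\sum_j(L-z_j)^2+o_P(\sigma^2)=\sigma^2+o_P(\sigma^2).$$

Also $s^2\le C\sigma^2$ always. Each term of $Z=\sigma^{-1}\sum_j\langle h_j,\nu_j\rangle$ is conditionally Gaussian, so for real $y$

$$\mathbb E\exp\big(iyZ+y^2s^2/2\sigma^2\big)=1.$$

Dominated convergence gives $\mathbb Ee^{iyZ}\to e^{-y^2/2}$. This proves (a).

*Step 4: the energy $\pi/\alpha$.* In regime III the eigenvalue has $\theta=\pi/2$ throughout. Hence $V=-\eta\cot\theta$ is identically zero, whatever the noise does to $\eta$. Only the displacements remain in (20):

$$T(L)-vL=\sum_j\langle\Pi_j\nabla X(q_j),\nu_j\rangle+O_P(\varepsilon).$$

Now $\sigma^2=D_TL$, which is (17) by (15), and $\varepsilon=o(\sigma)$. The argument of Step 3, with $h_j=\Pi_j\nabla X(q_j)$, proves (b).

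In regime II we have $4\theta+N=2\pi$, so

$$V=-\eta\tan(N/4)=O_P(\varepsilon).$$

This adds $O_P(L\varepsilon)=O_P(AL^2\tau)$ to the arrival time. The extra hypothesis keeps the pulse inside the slot, and the same argument proves (c). ∎

For example, take $R=B=\ln(1/A)$. At fixed gain, the jitter of any given soliton reaches the pulse width at $L\sim A^{-1/3}$. For $E=\pi/\alpha$, the timing error tends to zero in probability for $L\ll(A\tau)^{-1/2}$ in regime II, and for $L\ll(A\tau^2)^{-1}$ in regime III.

**Comparison at equal energy and duration.** An NLS soliton has $D=A/3w$, $E=2/w$ and $t_r^2=\pi^2w^2/12$. The product $DEt_r^2$ therefore equals $\pi^2A/18$ for every NLS soliton. For the MNLS soliton, define

$$\rho=\frac{DEt_r^2}{\pi^2A/18}=3\Big(1-\frac{\theta^2}{\pi^2}\Big)f,$$

where $f=f_\perp+f_\parallel$ in regime I and $f=f_\perp$ in regimes II and III. Put $k=1-\theta\cot\theta$.

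**Proposition.** *At fixed gain, $\rho>1$ for all $0<\theta<\pi$, and $\rho\to1$ as $\theta\to0$. With stabilized energy,*

$$\rho\le(1-k)(1-k^2)<1\qquad\text{for }0<\theta\le\pi/2,$$

*and $\rho=0$ at $\theta=\pi/2$.*

*Proof.* Substituting $c=(1-k)/\theta$ in (13) and (14) gives

$$f_\perp=(1-k)^2\Big[1-\frac{k(2-k)}{\theta^2}\Big],\qquad f_\perp+f_\parallel=\theta^2+1-k^2-\frac{2k(1-k)^3}{\theta^2}.$$

The expansion $k=\sum_{j\ge1}2\theta^2/(j^2\pi^2-\theta^2)$ implies

$$\frac{\theta^2}3\le k\le\frac{\theta^2/3}{1-\theta^2/\pi^2}.$$

In particular $f_\perp+f_\parallel\to1/3$ as $\theta\to0$.

Let $\theta\le\pi/2$, so that $0<k\le1$. The lower bound on $k$ gives $f_\perp\le(1-k)^2(1+k)/3$, which proves the second statement. The two bounds also give $k(1-k)\le\theta^2/3$ and $k^2\le\theta^2/2$. Hence at fixed gain

$$\rho\ge\big(1-\theta^2/\pi^2\big)\big(1+\tfrac32\theta^2\big)>1.$$

For $\theta>\pi/2$, put $y=-\cot\theta$, so that $\theta=\pi/2+\arctan y$. If $y\le1/2$, then $1-\theta^2/\pi^2>1/2$. Since $\arctan y\ge y-y^3/3$,

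$$\sqrt{f_\parallel}=\theta(1-y^2)-y\ge\tfrac{3\pi}8-\tfrac43y^3>1,$$

and so $\rho>3/2$.

If $y\ge1/2$, then $\theta>2$ and $f_\perp\ge4y^2$. Also $1-\theta^2/\pi^2\ge3\sin\theta/(2\pi)$. Thus

$$\rho\ge\frac{18y^2}{\pi\sqrt{1+y^2}}\ge\frac{9}{\pi\sqrt5}>1.\qquad∎$$

## 4 Discussion

The cancellation has a simple origin. By (12), the MNLS velocity responds to fluctuations of both momentum and energy. At $E=\pi/\alpha$, all the solitons

$$|u_s|^2=\frac2{\alpha w}\operatorname{sech}\frac{2(t-z/\alpha)}w$$

travel at the same velocity, although their momenta $P=-4/w$ differ. Momentum noise then changes only the width. Energy noise still drives the jitter, and this is the part that a saturated amplifier removes. The NLS equation has no such family.

At fixed gain, (13) and (14) add up to

$$D=\frac{\alpha A}{w^2}\big[\theta(1-c^2+2c^4)+2c(1-c^2)\big].$$

This equals $AF/w$, where $F$ is the function given for the arrival time in the Discussion of [7]. The factor $1/w$, absent there, is needed to recover the NLS value $A/3w$. By (2), the limit $v\to1/\alpha$ at fixed $\theta\ne\pi/2$ forces $w\to\infty$. The reduction found in [7] thus comes from lengthening the pulse. A soliton of finite width with $v=1/\alpha$ has $\theta=\pi/2$, and its fixed-gain coefficient is $D=\pi\alpha A/2w^2$.

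At the level of first-order perturbation theory used in [7], the saturation need not be instantaneous. Take distributed white noise, and add to the right-hand side of (1) the term $-i\mu(\|u\|^2-E)u/2E$, with any rate $\mu>0$. The noise components along $\Pi\nabla V$, $q$ and $\nabla X$ are independent, and the gain damps only the second. Hence

$$\operatorname{Var}T(L)=\tfrac13D_\perp L^3+D_\parallel\int_0^L\Big(\frac{1-e^{-\mu z}}{\mu}\Big)^2dz+D_TL. \tag{21}$$

At $E=\pi/\alpha$ this grows linearly for every $\mu>0$. Unlike the Theorem, (21) is only a first-order result, and we have not bounded its remainder over long distances.

The conditions of the Theorem should be kept in mind. The noise is classical and occupies a growing but finite slot and band. Regime III is an idealization, since it requires the soliton to be distinguished from the accumulated noise. Regime II uses only the total energy, and its extra term $O_P(AL^2\tau)$ arises because the radiation takes a share of that energy.

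Complete cancellation also requires the effective Kerr coefficient $1-\alpha v$ to vanish. In an ordinary silica fibre $\theta$ is small, and the improvement is only of relative order $\theta^2$. The full effect calls for a medium whose Kerr coefficient passes through zero near the carrier frequency. Third-order dispersion and Raman scattering have not been included.

To summarize, at fixed gain self-steepening increases the Gordon–Haus jitter of a pulse of given energy and duration. Combined with energy stabilization, it lowers the cubic coefficient below the NLS value for all $E\le\pi/\alpha$, and makes it vanish at $E=\pi/\alpha$.
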